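# Few-Body Symmetries and $W_\infty$ Algebras of Fractional Quantum Hall States

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which spaces of lowest Landau level wavefunctions have a spectrum generating algebra of the kind Karabali found for the Laughlin states. First, we classify families of clustered states by the algebra of all few-body differential operators that preserve them. Apart from the Laughlin states, only two cases occur. For the Jack states, which include the Moore–Read and Read–Rezayi states, the algebra is exactly a deformed $W_\infty$ algebra. For every other family it is generated by first order one-body operators and acts reducibly. Second, we show without any few-body assumption that the undeformed $W_\infty$ algebra acts only on Laughlin spaces. We apply the results to the bosonic projection Hamiltonians and to the projected Jain states.

## 1. Introduction

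Much of the theory of the fractional quantum Hall effect rests on model wavefunctions. Each model comes with a space of $N$-particle states, made of a densest droplet and its edge and quasihole excitations. One would like to generate this space by an algebra of simple operators that does not depend on $N$.

For a filled lowest Landau level (LLL) the $W_\infty$ algebra of projected densities does this [2]. Karabali [1] showed that it also acts on the $\nu=1/m$ Laughlin states (see also [3]). Her generators are the one-body operators conjugated by a Jastrow factor. Each involves a bounded number of particles and has poles where particles meet. Ref. [1] asks whether this structure survives for other wavefunctions, and how it is related to the algebra $X_\infty$ of pair operators.

Later work supplied further examples. Karabali [4] treated multilayer states and Jain's states built from several Landau levels. Cappelli, Trugenberger and Zemba [5] classified infinite-size edge theories on the assumption of $W_{1+\infty}$ symmetry. The closest results to ours concern the Jack states, which include the non-Abelian states of [6]; see [8,10]. Feigin, Jimbo, Miwa and Mukhin [7] proved that these spaces are stable under operators of Calogero type. Their irreducibility follows from the work of Etingof and Stoica [9] on rational Cherednik algebras. M. Feigin [11] determined which coincidence loci have ideals stable under Dunkl operators. All these results start from a prescribed algebra.

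In this paper we start from the states and find the algebra. We prove that a single few-body symmetry beyond those generated by the first order one-body operators forces the states to be Laughlin or Jack states. We also prove that the Jack states have no few-body symmetries except the deformed $W_\infty$ algebra, and that the deformation cannot be removed. These three statements are the new results; the existence and irreducibility of the action on Jack states are taken from [7,9]. The conclusion is similar in spirit to the theorems of Coleman–Mandula and Maldacena–Zhiboedov [12], though we use neither.

The plan is as follows. Section 2 defines the states and operators and states the two theorems. Section 3 describes the deformed algebra and the Jack states. Section 4 treats symmetries of low order, and section 5 finds the complete algebra. Section 6 deals with the undeformed algebra. Section 7 gives applications, and section 8 discusses the scope of the results.

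## 2. Clustered States and Few-Body Operators in the Lowest Landau Level

We omit the Gaussian factor and write $z$ for the variable $\bar z$ of [1]. Let $z_{ij}=z_i-z_j$ and $\Delta=\prod_{i<j}z_{ij}$. Let $\Lambda_N$ be the ring of symmetric polynomials, that is, the polynomial functions on $\mathbb C^N/S_N$. For a polynomial $f$ put
$$p(f)=\sum_i f(z_i),\qquad \ell(f)=\sum_i f(z_i)\partial_i,\qquad p_a=p(z^a). \tag{2.1}$$
In particular $p_0=N$.

A *clustered family* is a sequence $V=(V_N)$ of nonzero spaces of polynomials, all symmetric or all antisymmetric, with two properties.

**(C1)** $V_N$ is stable under all $p(f)$ and $\ell(f)$.

**(C2)** For $N=N'+N''$, the spaces $V_N$ and $V_{N'}\otimes V_{N''}$ generate the same module over the ring $(\Lambda_{N'}\otimes\Lambda_{N''})[\prod_{i\le N'<j}z_{ij}^{-1}]$.

The first says that the edge density modes and conformal deformations act. The second says that separated groups of particles do not constrain each other.

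By (C1), $V_N$ is graded and translation invariant. Hence $V_1=\mathbb C[z]$ and $V_2=\Delta^m\Lambda_2$ for some $m\ge0$. By (C2),
$$V_N=\Delta^mI_N, \tag{2.2}$$
where $I$ is a clustered family of ideals $I_N\subset\Lambda_N$ with $I_2=\Lambda_2$. If $I_N=\Lambda_N$ for all $N$, then $V$ is a *Laughlin family*.

Otherwise let $n\ge3$ be the least integer with $I_n\ne\Lambda_n$. Let $Z_s\subset\mathbb C^N/S_N$ be the set where at least $s$ particles coincide. The ideal $I_n$ vanishes when all its variables coincide. By (C2), the zero set of $I_N$ is then exactly $Z_n$, which has codimension at least two.

The basic examples are zero modes of $n$-body Hamiltonians. Let $\mathfrak q\subset\Lambda_n$ satisfy (C1) and have zero set $Z_n$. The Hamiltonian that projects each $n$-tuple onto $\mathfrak q^\perp$ has kernel
$$F_N(\mathfrak q)=\Lambda_N\cap(\mathfrak q\otimes\Lambda_{N-n}), \tag{2.3}$$
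with $F_N(\mathfrak q)=\Lambda_N$ for $N<n$. The ideal $\mathfrak q\otimes\Lambda_{N-n}$ is primary, so membership can be tested at a generic $n$-particle cluster. When two groups are apart, such a cluster lies in one of them. This gives (C2), and (C1) is clear.

A *few-body operator* is a sequence
$$A_N=\sum_{S\subset\{1,\dots,N\},\ |S|\le K_0}a_{|S|}(z_S,\partial_S). \tag{2.4}$$
Here $K_0$ and the terms $a_t$ do not depend on $N$. Each $a_t$ is a permutation invariant differential operator in $t$ variables, with coefficients in $\mathbb C[z_1,\dots,z_t][\Delta^{-1}]$. These operators form an algebra, which contains all polynomials in the density modes and all the generators of [1]. The terms $a_t$ are recovered from the $A_N$ by inclusion–exclusion. So if every $A_N$ has polynomial coefficients, so does every term.

The *symbol* of an operator is obtained by moving derivatives to the right and replacing $\partial_i$ by $\xi_i$. The *principal symbol* $\sigma$ is its part of highest degree in $\xi$, and this degree is the *order*. If $\sigma_K$ is the nonzero term of $\sigma$ with the most particles, we call $\sigma_K$ the *top term* and $K$ the *body number*. The *weight* is the degree in $z$ minus the degree in $\xi$.

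Put $p_{a,b}=\sum_iz_i^a\xi_i^b$. The top term of a product of $K$ such sums is the corresponding symmetrized monomial in $K$ particles. Hence the $p_{a,b}$ are algebraically independent, and they generate all polynomial few-body symbols.

Let $\mathcal A(V)$ be the algebra of few-body operators that preserve every $V_N$. It contains the weight components of its elements. Conjugation by any power of $\Delta$ preserves the form (2.4), the weight and the principal symbol. In particular $\mathcal A(V)=\Delta^m\mathcal A(I)\Delta^{-m}$.

Finally, let $\mathcal W_c$ be the algebra generated by the $p_a$ and the Calogero operator
$$H_c=\sum_i\partial_i^2-2c\sum_{i<j}\frac{\partial_i-\partial_j}{z_{ij}}. \tag{2.5}$$
For $r\ge2$ and $\gcd(k+1,r-1)=1$, let $J_N^{(k,r)}$ be the span of the Jack polynomials $P_\lambda$ with Jack parameter $-(k+1)/(r-1)$ and $\lambda_i-\lambda_{i+k}\ge r$ for $1\le i\le N-k$.

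**Theorem 1.** *For a clustered family $V=\Delta^mI$, exactly one of the following holds.*

*(i) $V$ is a Laughlin family. Then $\mathcal A(V)$ contains $\Delta^m\mathcal W_c\Delta^{-m}$ for every $c$, and it acts irreducibly on every $V_N$.*

*(ii) $I=J^{(k,r)}$ with $k\ge2$. Then $\mathcal A(V)=\Delta^m\mathcal W_c\Delta^{-m}$ with $c=(r-1)/(k+1)$, and it acts irreducibly on every $V_N$.*

*(iii) $V$ is of neither kind. Then $\mathcal A(V)$ is generated by the $p(f)$ and $\ell(f)$, and it acts reducibly on every $V_N$ with $N\ge2$.*

The $W_\infty$ algebra of [1] is the Lie algebra $\mathfrak w$ of differential operators in one variable with polynomial coefficients.

**Theorem 2.** *Let $V$ be a clustered family and fix $N$. A representation $\rho$ of $\mathfrak w$ on $V_N$ with $\rho(f)=p(f)$ for all polynomials $f$ exists if and only if $V_N=\Delta^m\Lambda_N$.*

Theorem 2 assumes nothing about the form of the other operators $\rho(X)$.

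## 3. Deformed $W_\infty$ Algebra and Jack States

Define
$$W_{a,b}=\frac{a!}{2^b(a+b)!}\,(\operatorname{ad}H_c)^b\,p_{a+b}. \tag{3.1}$$
This operator has principal symbol $p_{a,b}$ and weight $a-b$. The operator $W_{a,1}$ differs from $\ell(z^a)$ by a polynomial in the power sums, so $\ell(f)\in\mathcal W_c$.

Since $H_{-1}=\Delta^{-1}(\sum\partial_i^2)\Delta$, the operators $\Delta^mW_{a,b}\Delta^{-m}$ at $c=-1$ span Karabali's generators. For general $c$, the algebra $\mathcal W_c$ is the deformation of $W_\infty$ known from the Calogero model (see [13]).

A harmonic trap acts as a multiple of $\ell(z)+N$, and $[\ell(z),W_{a,b}]=(a-b)W_{a,b}$. So on a $\mathcal W_c$-stable space the generators with $b>a$ annihilate the ground states, and those with $b<a$ raise the energy, as in [1].

The identity $\sum_{\rm cyclic}(z_{12}z_{13})^{-1}=0$ gives
$$\Delta^mH_c\Delta^{-m}=\sum_i\partial_i^2+\sum_{i<j}\left[-2(c+m)\frac{\partial_i-\partial_j}{z_{ij}}+\frac{2m(m+1+2c)}{z_{ij}^2}\right]. \tag{3.2}$$
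The bracket sends $z_{ij}^l$ to $\kappa_lz_{ij}^{l-2}$, where $\kappa_l=2m(m+1+2c)-4(c+m)l$.

Let $\rho_{20}=\sum\partial_i^2$, and let $O_{lj}$ annihilate a pair with relative and center of mass angular momenta $l$ and $j$, as in [1]. On $\Delta^m\Lambda_N$ the operator (3.2) equals
$$\rho_{20}+\sum_{l\ge\max(m,2)}\frac{\kappa_l}{4\sqrt{l(l-1)}}\sum_j\bar O_{l-2,j}O_{lj}. \tag{3.3}$$
Thus the whole algebra is generated by the $p_a$ and one nonsingular expression of degree two in the generators of $X_\infty$.

We next identify the families on which $H_c$ acts. The rational Cherednik algebra $\mathcal H_c$ is generated by the $z_i$, the transpositions $s_{ij}$ and the Dunkl operators
$$y_i=\partial_i-c\sum_{j\neq i}z_{ij}^{-1}(1-s_{ij}).$$
On $\Lambda_N$ one has $\sum y_i^2=H_c$. Let $e$ be the symmetrizer. The associated graded algebra of $e\mathcal H_ce$ is $\mathbb C[z,\xi]^{S_N}$ [14], which the $p_{a,b}$ generate. Hence $\mathcal W_c$ acts on $\Lambda_N$ as $e\mathcal H_ce$.

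It follows that a $\mathcal W_c$-stable subspace of $\Lambda_N$ is the symmetric part of the $\mathcal H_c$-module it generates. Also, the symmetric part of an irreducible $\mathcal H_c$-module is irreducible or zero. We use three published results.

**(a)** [15] The module $\mathbb C[z_1,\dots,z_N]$ is irreducible unless $c$ is a positive rational number whose reduced denominator $d$ satisfies $2\le d\le N$.

**(b)** [9, Theorem 5.10 and its proof] For such $c$, the unique maximal proper submodule has as zero set the configurations with $\lfloor N/d\rfloor$ disjoint groups of $d$ coincident particles. For $N=d$ it is the only nonzero proper submodule; call it $\mathfrak n$. For $N\ge d$, the polynomials that lie in the ideal generated by $\mathfrak n$ in every $d$-tuple of variables form an irreducible submodule.

**(c)** [7, Theorem 3.1 and the proposition following it] For $c=(r-1)/(k+1)$, the space $J_N^{(k,r)}$ is an ideal stable under $H_c$, and $J^{(k,r)}_N\subset J^{(k,r)}_{N-1}\otimes\mathbb C[z_N]$.

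By definition, the lowest degree in $J^{(k,r)}_{k+1}$ is $r$.

**Proposition.** *For $k\ge2$, the spaces $J^{(k,r)}$ form a clustered family, irreducible under $\mathcal W_c$ with $c=(r-1)/(k+1)$. These are the only pairs $(I,c)$ with $I$ as in (2.2), not Laughlin, and stable under $H_c$.*

*Proof.* Put $n=k+1$ and $\mathfrak q=\mathfrak n\cap\Lambda_n$. By (a) and (b), every $F_N(\mathfrak q)$ is irreducible, and $\mathfrak q$ is the only nonzero proper stable ideal of $\Lambda_n$. By (c), $J_n^{(k,r)}=\mathfrak q$, and $J_N^{(k,r)}$ is a nonzero stable subspace of $F_N(\mathfrak q)$. So $J^{(k,r)}=F(\mathfrak q)$.

Conversely, let $H_c$ preserve $I$. Then $I_n$ generates a nonzero proper submodule, so $c$ has a denominator $d\le n$ as in (a). By (b), $I_n$ vanishes on a set of dimension $n-\lfloor n/d\rfloor(d-1)$. Its zero set is a line, which forces $d=n$ and $I_n=\mathfrak q$. Property (C2) gives $I_N\subset F_N(\mathfrak q)$, and irreducibility gives equality. ∎

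## 4. Spectators and Symmetries of Low Order

In this section and the next, $I$ is not a Laughlin family, and $\mathcal A=\mathcal A(I)$. The first lemma uses the polynomial dependence of a few-body function on the size of a cluster.

**Lemma 1.** *Every element of $\mathcal A$ of order at most one has polynomial coefficients.*

*Proof.* Write the operator as $v+h$, with $v$ a vector field and $h$ a function. A symmetric rational function that multiplies $I_N$ into $\Lambda_N$ is regular outside $Z_n$, and is therefore a polynomial. This applies to $[v+h,p(\phi)]=v(p(\phi))$, so $v$ is a derivation of $\Lambda_N$. It then applies to $h$. Hence $v$ preserves $I_N$, and its local flow preserves $Z_n$.

Suppose the flow preserves $Z_s$, with $n\le s<N$. Near a generic point of $Z_{s+1}$, the set $Z_s$ is the product of a smooth variety and a curve. The curve is obtained by placing $s$ particles at $-t$ and one at $st$. On it,
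$$p_2=s(s+1)t^2,\qquad p_3=(s^3-s)t^3,\qquad p_a=O(t^a),$$
so it has a cusp. Since $Z_{s+1}$ has codimension one in $Z_s$, it is a component of the singular locus, and the flow preserves it. By induction, $v$ is tangent to every $Z_s$ with $s\ge n$.

Now fix distinct points $x,w_1,\dots,w_j$, and a polynomial $\phi$ whose derivative vanishes at all of them. Let $\mu_s$ be the configuration with $s$ particles at $x$ and one at each $w_i$. The function $p(\phi)$ is stationary along $Z_s$ at $\mu_s$, so
$$v(p(\phi))(\mu_s)=0\qquad(s\ge n). \tag{4.1}$$
But $v(p(\phi))$ is a fixed polynomial in $p_0,p_1,\dots$. The left side of (4.1) is therefore a polynomial in $s$, and it vanishes at $s=2$ as well.

Choosing $\phi''(x)\ne0$, we conclude that $v$ is tangent to $Z_2$. A coordinate transverse to $Z_2$ is $u=z_{12}^2$, and $u\partial_u=\frac12z_{12}\,\partial/\partial z_{12}$ has no pole. So $v$ has no poles. ∎

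Next we add one distant particle $w=z_{N+1}$, the spectator. Expanding at $w=\infty$, write
$$A_{N+1}=A_N+\sum_{j,t}w^jA_N^{j,t}\,\partial_w^t. \tag{4.2}$$
Each $A^{j,t}$ is a few-body operator.

Suppose $A$ has order $M$ and top term $\sigma_K$, with $K\ge1$. Then $A^{j,t}$ has order at most $M-t$. The degree $M-t$ part of its symbol has no terms with more than $K-1$ particles. Its $(K-1)$-body term is the coefficient of $w^j\eta^t$ in $\sigma_K$, where $\eta=\xi_w$. We shall also use that a rational function has no pole on $z_1=z_2$ if its Laurent coefficients in $w$ are polynomials.

**Lemma 2.** *For any complex $\alpha$, if $A\in\Delta^\alpha\mathcal A\Delta^{-\alpha}$, then every $A^{j,t}\in\Delta^\alpha\mathcal A\Delta^{-\alpha}$.*

*Proof.* Let $R=\Lambda_N((w^{-1}))$. Use the elementary symmetric functions $e_a$ of $(z_1,\dots,z_N,w)$ as coordinates. The derivatives $\partial/\partial e_a$ preserve $R$, because $\prod_i(w-z_i)$ is invertible in $R$. Leibniz's rule reads
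$$A_{N+1}(f\Psi)=\sum_\gamma\frac{\partial_e^\gamma f}{\gamma!}\,A_\gamma\Psi ,$$
where the $A_\gamma$ are iterated commutators of $A_{N+1}$ with the $e_a$. They all preserve $\Delta_{N+1}^\alpha I_{N+1}$. Hence $A_{N+1}$ preserves
$$R\,\Delta_{N+1}^\alpha I_{N+1}=w^{N\alpha}R\,\Delta_N^\alpha I_N,$$
where the equality is (C2). So does $A_N$.

Apply $A_{N+1}-A_N$ to $w^{N\alpha+b}\Psi$, with $\Psi\in\Delta_N^\alpha I_N$ and $b\in\mathbb Z$. The coefficient of each power of $w$ is a finite sum of terms $A_N^{j,t}\Psi$ with $j-t$ fixed. Each is multiplied by a falling factorial of degree $t$ in $N\alpha+b$. Varying $b$ separates the terms. ∎

**Lemma 3.** *Suppose $\mathcal A$ contains an operator with principal symbol $\sum_if(z_i)\xi_i^M$, where $f\ne0$ and $M\ge2$. Then $H_c\in\mathcal A$ for some $c$.*

*Proof.* Commutators with $p_1$ lower $M$, and commutators with $\ell(1)$ differentiate $f$. So $\mathcal A$ contains an operator $B$ with principal symbol $\sum\xi_i^2$, and we may take $B$ of weight $-2$. Its one-body term has polynomial coefficients, so it equals $\partial^2$.

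All the $B^{j,t}$ have order at most one. By Lemmas 1 and 2 they have polynomial coefficients. Therefore the terms of $B$ with three or more particles have no pole on $z_1=z_2$, and by symmetry no poles at all. They have order at most one and weight $-2$, so they vanish.

The two-body term has order at most one and weight $-2$, and it preserves $I_2=\mathbb C[p_1,p_2]$. It is thus a multiple of $\partial/\partial p_2=(\partial_1-\partial_2)/2z_{12}$. ∎

## 5. The Complete Symmetry Algebra

If $\mathcal A$ contains some $H_c$, put $\beta=\infty$ and let $\mathcal G$ be the span of the ordered monomials in the $W_{a,b}$. Otherwise put $\beta=1$ and let $\mathcal G$ be the span of the ordered monomials in the $p(z^a)$ and $\ell(z^a)$. In both cases $\mathcal G\subset\mathcal A$. We shall prove equality.

The principal symbols of these monomials are linearly independent. So an element of $\mathcal G$ of order at most $M$ is a combination of monomials of order at most $M$. Moreover:

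**(P)** A nonzero symmetric function, homogeneous in $\xi$, is the top term of an element of $\mathcal G$ if and only if it is a polynomial of degree at most $\beta$ in each $\xi_i$.

Suppose $\mathcal G\ne\mathcal A$. Choose $A\in\mathcal A\setminus\mathcal G$ with the least order $M$, and then with the least body number $K$. Its top term $\sigma_K$ fails the condition in (P), since otherwise we could subtract an element of $\mathcal G$ and lower $(M,K)$. Lemma 1 gives $M\ge2$, and Lemma 3 gives $K\ge2$.

By Lemma 2 and minimality, every $A^{j,t}$ lies in $\mathcal G$. Apply (P) to these operators. It shows that $\sigma_K$ has degree at most $\beta$ in $\xi_1$, and hence in each $\xi_i$. If $K\ge3$, it also shows that $\sigma_K$ has no pole on $z_1=z_2$, and hence none at all. So $K=2$, and $\sigma_2$ has a pole.

The commutators $[A,p_1]$ and $[A,p_2]$ have lower order and therefore lie in $\mathcal G$. Hence
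$$(\partial_{\xi_1}+\partial_{\xi_2})\sigma_2\qquad\text{and}\qquad(z_1\partial_{\xi_1}+z_2\partial_{\xi_2})\sigma_2$$
are polynomials. So are $z_{12}\partial_{\xi_1}\sigma_2$ and $z_{12}\partial_{\xi_2}\sigma_2$, and by Euler's identity so is $z_{12}\sigma_2$. The pole is thus simple.

Its residue is annihilated by $\partial_{\xi_1}+\partial_{\xi_2}$. It therefore equals $f(z_1)\xi_{12}^M$, where $\xi_{ij}=\xi_i-\xi_j$ and $f$ is a nonzero polynomial. Symmetry of $\sigma_2$ makes $M$ odd, so $M\ge3$. If $\beta=1$, this contradicts the degree bound, and we are done.

Let $\beta=\infty$. Commutators with $\ell(1)$ make $f$ constant. We then subtract an element of $\mathcal G$, take a weight component and rescale. This produces $B\in\mathcal A$ of weight $-M-1$, with principal symbol
$$\sum_{i<j}\frac{\xi_{ij}^M}{z_{ij}}. \tag{5.1}$$
All $B^{j,t}$ still lie in $\mathcal G$, by minimality. We now show that no three-body term can complete (5.1).

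Denote conjugation $X\mapsto\Delta^{-c}X\Delta^c$ by a tilde. From (3.2),
$$\tilde H=\sum_i\partial_i^2-2gU,\qquad U=\sum_{i<j}z_{ij}^{-2},\qquad g=c(c+1).$$
By the Proposition $c>0$, so $g\ne0$. Let $G_l(x,y)$ and $F_l(x,y)$ be the divided differences of $t\mapsto t^l$ at the nodes $(x,y)$ and $(x,x,y)$. They satisfy
$$(x-y)F_l=lx^{l-1}-G_l,\qquad F_{l+1}=xF_l+G_l. \tag{5.2}$$
We write $\equiv$ for equality up to a polynomial.

**Lemma 4.** *Let $X\in\tilde{\mathcal G}$ have order at most $l$, and let the degree $l$ part of its symbol be $\sum\phi(z_i)\xi_i^l$. Then the degree $l-2$ part is $\equiv g\,\Gamma_l(\phi)$, where*
$$\Gamma_l(\phi)=-\sum_{i\ne j}\frac{\phi(z_i)F_l(\xi_i,\xi_j)}{z_{ij}^2}. \tag{5.3}$$

*Proof.* First take $X=2^{-l}(\operatorname{ad}\tilde H)^lp(\Phi)$, where $\Phi^{(l)}=\phi$. Call the homogeneous parts of its symbol $x_l,x_{l-1},\dots$. We prove by induction on $l$ that $x_{l-1}\equiv0$ and $x_{l-2}\equiv g\Gamma_l(\phi)$. This is trivial for $l=0$.

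With $D=\sum\xi_i\partial_{z_i}$, the three leading parts of the symbol of $\frac12[\tilde H,X]$ are
$$Dx_l,\qquad Dx_{l-1}+\tfrac12\nabla_z^2x_l,\qquad Dx_{l-2}+\tfrac12\nabla_z^2x_{l-1}+g\sum_i\partial_{\xi_i}x_l\,\partial_{z_i}U .$$
The first is $\sum\phi'(z_i)\xi_i^{l+1}$, and the second is a polynomial. By the first identity in (5.2), the third is
$$\equiv-g\sum_{i\ne j}\left[\frac{\phi'(z_i)\xi_iF_l}{z_{ij}^2}+\frac{(\phi(z_i)-\phi(z_j))G_l}{z_{ij}^3}\right].$$
Now $(\phi(z_i)-\phi(z_j))/z_{ij}$ differs from $\frac12(\phi'(z_i)+\phi'(z_j))$ by a multiple of $z_{ij}^2$. The second identity in (5.2) then gives $g\Gamma_{l+1}(\phi')$, which completes the induction.

In particular, the two leading parts of the symbol of each $\tilde W_{a,b}$ are polynomials. The same holds for their products. A general $X$ differs from the operator just treated by a combination of monomials of order at most $l-1$. The degree $l-2$ part of such a combination is a polynomial. ∎

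By Lemma 2 and minimality, the spectator coefficients of $\tilde B$ lie in $\tilde{\mathcal G}$. Their leading symbols are the coefficients of $w^j\eta^t$ in $\sum_i(\xi_i-\eta)^M/(z_i-w)$. Apply Lemma 4 to each of them with $N=2$, and sum over $j$ and $t$ with $w=z_3$.

Let $\tau$ be the degree $M-2$ part of the symbol of the three-body term of $\tilde B$, and write $F=F_M$. The other terms of $\tilde B_3-\tilde B_2$ have no pole on $z_1=z_2$. So $\tau$ has the same polar part there as
$$-\frac g{z_{12}^2}\left[\frac{F(\xi_{13},\xi_{23})}{z_{13}}+\frac{F(\xi_{23},\xi_{13})}{z_{23}}\right]. \tag{5.4}$$
Both $\tau$ and
$$\tau_0=-g\sum_{(i,j,k)\in S_3}\frac{F(\xi_{ik},\xi_{jk})}{z_{ij}^2\,z_{ik}}$$
are symmetric and homogeneous of degree $-3$ in $z$. Two terms of $\tau_0$ reproduce (5.4), two have a simple pole on $z_1=z_2$, and two have no pole there.

Hence $\tau-\tau_0$ has only simple poles. By homogeneity it equals $C(\xi)/\Delta$, where $C$ is antisymmetric and independent of $z$. The residue on $z_1=z_2$ gives
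$$C=g\,[F(\xi_{12},\xi_{32})-F(\xi_{21},\xi_{31})].$$
An antisymmetric function vanishes at $\xi_3=\xi_1$. However, $F(x,x)=\binom M2x^{M-2}$ and $F(x,0)=(M-1)x^{M-2}$. Since $M$ is odd,
$$C\big|_{\xi_3=\xi_1}=\tfrac12g\,(M-1)(M+2)\,\xi_{12}^{M-2}\ne0. \tag{5.5}$$
This contradiction proves $\mathcal A=\mathcal G$.

We can now finish the proof of Theorem 1.

- By the Proposition, $\beta=\infty$ exactly for the Jack families. Then $\mathcal A=\mathcal G\subset\mathcal W_c\subset\mathcal A$, which gives (ii).
- If $\beta=1$, then $\mathcal A$ is generated by the $p(f)$ and $\ell(f)$. This algebra is unchanged by conjugation with $\Delta^m$. It preserves $V_N\cap\Delta^{m+2}\Lambda_N$, which is nonzero and proper for $N\ge2$. This gives (iii).
- For (i), every $H_c$ preserves $\Lambda_N$. The algebra $\mathcal W_0$ contains all symmetric polynomials in the $z_i$ and all those in the $\partial_i$. The latter can map any nonzero element of $\Lambda_N$ to $1$, so the action is irreducible. ∎

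## 6. Undeformed $W_\infty$ Algebra and Laughlin States

We now prove Theorem 2. If $V_N=\Delta^m\Lambda_N$, the conjugated one-body operators give a representation, as in [1]. Suppose instead that $I_N\ne\Lambda_N$, so that $N\ge n$, and that $\rho$ acts on $I_N$. We first isolate one cluster, and then show that its relative motion cannot have finitely many states.

If $X\in\mathfrak w$ has order $l$, all $(l+1)$-fold commutators of $\rho(X)$ with the $p(f)$ vanish. Hence $\rho(X)$ is a differential operator on the $\Lambda_N$-module $I_N$. Its coefficients are regular outside $Z_n$, and therefore everywhere on $\mathbb C^N/S_N$. So $\mathfrak w$ acts on $\Lambda_N/I_N$.

Let $\mu$ be a configuration with $n$ particles at $0$ and the others at distinct nonzero points $w_j$. Let $\mathfrak m$ be its maximal ideal, and let $\widehat M$ be the $\mathfrak m$-adic completion of $\Lambda_N/I_N$.

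Fix $l$. We claim that $\rho(f\partial^l)$ maps $\widehat M$ into an arbitrarily high power of $\mathfrak m$ times $\widehat M$, provided $f$ vanishes to high enough order at $0$ and at all $w_j$. Indeed, if $G'=f$, then $p(G)-p(G)(\mu)$ lies in a high power of $\mathfrak m$. The claim therefore holds for the operator $[\rho(\partial^{l+1}),p(G)]$. Since
$$[\partial^{l+1},G]=(l+1)f\partial^l+\text{(lower order terms containing derivatives of }f),$$
it follows for $f\partial^l$ by induction on $l$.

Thus $\rho$ extends by continuity to operators whose coefficients are independent formal series at $0$ and at each $w_j$. Those supported at $0$ commute with the functions supported at the $w_j$. So they act on the quotient $M_0$ of $\widehat M$ in which the spectators are set equal to $w_j$.

By (C2), $M_0$ is the completion of $\Lambda_n/I_n$. It is nonzero and finitely generated over $\mathbb C[[P]]$, where $P=z_1+\dots+z_n$. We have obtained an action $\rho_0$ of $\mathfrak w$ on $M_0$ with
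$$\rho_0(1)=n,\qquad\rho_0(z)=P,\qquad Q:=\rho_0(\partial),\qquad[Q,P]=n .$$
The operator $Q/n$ is a connection on $M_0$. Hence $M_0=Y[[P]]$, where $Y=\ker Q$ is finite dimensional and nonzero. The operators commuting with $P$ and $Q$ are exactly $\operatorname{End}Y$.

For formal variables $u=(a,b)$ define
$$E(u)=\rho_0(e^{az+b\partial}),\qquad S(u)=e^{(aP+bQ)/n},\qquad T(u)=S(u)^{-1}E(u).$$
The series $E$ and $S$ satisfy the same commutation relations with $P$ and $Q$. So $T$ has coefficients in $\operatorname{End}Y$, and $T(0)=n$.

We show that $T$ is a polynomial. Let $X$ be a symmetrically ordered quadratic in $z,\partial$. Let $\hat X$ be $1/n$ times the same quadratic in $P,Q$. Then $X_Y=\rho_0(X)-\hat X$ lies in $\operatorname{End}Y$.

There is a linear vector field $\delta_X$ in $(a,b)$ with $[\rho_0(X),E]=\delta_XE$ and $[\hat X,S]=\delta_XS$. Therefore $[X_Y,T]=\delta_XT$. The $\delta_X$ span $\mathfrak{sl}_2$, which acts irreducibly on binary forms of each degree $d$. The $d+1$ coefficients of $T$ in degree $d$ are consequently either all zero or linearly independent. They vanish once $d+1>\dim\operatorname{End}Y$.

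Put $\omega=ba'-ab'$. In the basis of Fairlie, Fletcher and Zachos [16], the relations of $\mathfrak w$ are
$$[E(u),E(u')]=2\sinh(\omega/2)\,E(u+u').$$
Also $S(u)S(u')=e^{\omega/2n}S(u+u')$. Cancel $S(u+u')$ and take the trace over $Y$. This gives
$$\sinh\!\Big(\frac{\omega}{2n}\Big)\operatorname{tr}\,T(u)T(u')=\sinh\!\Big(\frac\omega2\Big)\operatorname{tr}\,T(u+u'). \tag{6.1}$$
Both traces are polynomials, and they are nonzero at the origin. So $\sinh(\omega/2)/\sinh(\omega/2n)$ would be a rational function. For $n\ge2$ it grows exponentially with real $\omega$. This contradiction proves Theorem 2. ∎

The last step is closely related to the classification of $\mathfrak w$-modules of finite growth by Boyallian, Kac and Liberati [17], which we have not used.

## 7. Projection Hamiltonians and Jain States

The bosonic Hamiltonian $P_n^p$ of Simon, Rezayi and Cooper [18] penalizes every $n$-tuple with relative angular momentum below the integer $p\ge1$. Its kernel is (2.3), with $\mathfrak q$ spanned by the states of relative degree at least $p$.

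**Corollary 1.** *For $n\ge3$, the zero modes of $P_n^p$ fall under case (ii) exactly for the Read–Rezayi states ($p\le2$) and the Gaffnian ($n=p=3$). All others, including the Haffnian ($n=3$, $p=4$), fall under case (iii). The same holds after multiplication by any $\Delta^m$.*

*Proof.* In a Jack family, the relative parts of $p_2$ and $H_c$ generate $\mathfrak{sl}_2$. It acts on the finite dimensional relative part of $\Lambda_n/I_n$, where their commutator is
$$4\deg-2(n-1)(r-2).$$
So the degrees that occur are symmetric under $j\mapsto(n-1)(r-2)-j$.

For $P_n^p$ these degrees are $0$ and $2,\dots,p-1$. Degree $1$ is absent, so the highest degree must be $0$ or $2$. The first case gives $r=2$ and $p\le2$. The second gives $n=r=p=3$. Conversely, for these values $J_n^{(n-1,r)}$ has lowest degree $r$ and contains all relative degrees above $(n-1)(r-2)$. So it equals $\mathfrak q$. ∎

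Next consider Jain's wavefunctions [19] with $L$ effective Landau levels and $q\ge1$ attached fluxes, projected exactly to the LLL. They span
$$V_N=\operatorname{span}\big\{\det[z_j^{b_i}\partial_j^{a_i}]\,\Delta^q:\ b_i\ge0,\ 0\le a_i<L\big\}. \tag{7.1}$$
The determinants span all antisymmetric differential operators with polynomial coefficients and order below $L$ in each variable. This space is stable under left and right multiplication by $\Lambda_N$, and under commutators with $\ell(f)$. Since $\ell(f)\Delta^q\in\Lambda_N\Delta^q$, (C1) follows.

Where two groups are apart, antisymmetry between them imposes no condition. The factors of $\Delta^q$ joining the groups are invertible there and can be absorbed into the operators. This gives (C2).

**Corollary 2.** *For $L\ge2$ and $N\ge2L$, the space (7.1) carries no representation of $W_\infty$ with $\rho(f)=p(f)$. For $L=2$, that is $\nu=2/(2q+1)$, the family falls under case (iii).*

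*Proof.* The space $V_2$ contains $(\partial_1-\partial_2)\Delta^q\propto\Delta^{q-1}$, so $m\le q-1$. All degrees in $V_N$ are at least $q\binom N2-(L-1)N$. For $N\ge2L$ this exceeds $m\binom N2$, and Theorem 2 applies.

Let $L=2$. The values $b-a$ of the available rows are $-1,0,0,1,1,\dots$. Hence $m=q-1$, and the degrees in $I_3$ and $I_4$ are at least $2$ and $6$.

The rows $1,\partial,z\partial$ give an element of $I_3$ of degree $2$. It is nonzero, because
$$\Delta^{-q}\sum_{\rm cyclic}z_{23}\,\partial_2\partial_3\Delta^q=\frac{3q^2+q}{z_{23}}+O(1)\qquad(z_{23}\to0).$$
The only Jack family with lowest degree $2$ in $I_3$ is $J^{(2,2)}$. It contains a four-particle state of degree $4$, whereas $I_4$ does not. ∎

## 8. Discussions

Theorems 1 and 2 answer the question of [1] for clustered LLL states. An irreducible few-body spectrum generating algebra exists precisely for the Laughlin and Jack families, the latter at $\nu=k/(km+r)$. In both cases the power sums and the two-body operator (3.3) already act irreducibly. The algebra can be taken to be undeformed $W_\infty$ only in the Laughlin case.

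The statements are exact and concern finite $N$. They do not exclude a $W_{1+\infty}$ symmetry that appears at the edge only as $N\to\infty$, as proposed in [5]. Nor do they exclude actions on unprojected wavefunctions, as in [4]. As in [1], the generators are not required to be closed under the physical adjoint. In case (iii), reducibility does not prevent the one-body operators from generating all states from the ground state.

Two questions remain open. Theorem 1 concerns differential operators of finite order, and we have not treated general few-body integral kernels. Also, for Jain states with three or more levels Theorem 2 applies, but we have not decided between cases (ii) and (iii) of Theorem 1.
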